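# Sharp implicit function theorems and Mather's determinacy criterion in positive characteristic

Claude

*Autonomous unpublished manuscript*

**Abstract.** We strengthen Kerner's implicit function theorem for left–right equivalence of map-germs $(k^n,0)\to(k^p,0)$. In characteristic $\ell$, its exponent $2$ is replaced by the optimal ratio $\ell/(\ell-1)$. We then prove a converse: for $n\ge p$, finite determinacy is equivalent to finite codimension of the tangent image over every field of characteristic $\ne2$. In characteristic $2$ we give a counterexample. For $n<p$ the equivalence holds once the characteristic exceeds a bound depending only on $p$.

## 1. Introduction

Let $k$ be a field. Let $(R,\mathfrak m)$ and $(S,\mathfrak n)$ be the rings of power series in $x=(x_1,\dots,x_n)$ and $y=(y_1,\dots,y_p)$. The series are all formal, all algebraic, or all convergent (with $k$ complete valued).

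A germ $f\in\mathfrak mR^p$ makes $R$ an $S$-algebra. Pairs of coordinate changes act by $f\cdot(\phi,\psi)=\psi^{-1}\circ f\circ\phi$, and the orbit of $f$ is $\mathcal Af$. For vector fields $\xi\in R^n$ and $\eta\in S^p$ put
$$\delta(\xi,\eta)=\xi f-\eta\circ f,\qquad T_{\mathcal R}f=\delta(R^n\oplus0),\qquad T_{\mathcal L}f=\delta(0\oplus S^p),\qquad T^1(f)=\operatorname{coker}\delta .$$
The germ $f$ is called:

- *finitely determined* if $f+\mathfrak m^NR^p\subseteq\mathcal Af$ for some $N$;
- *$\mathcal A$-finite* if $\dim_kT^1(f)<\infty$;
- *$\mathcal K$-finite* if $T_{\mathcal R}f+\mathfrak nR^p$ has finite codimension in $R^p$.

### Previous results

To my knowledge, the best results on $\mathcal A$-orbits in arbitrary characteristic are those of Kerner [K]. His main theorem [K, Theorem 7.4] concerns an ideal $\mathfrak a\subseteq\mathfrak m$, subject to side conditions relating it to the critical locus, such that
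$$\mathfrak a^2R^p\subseteq\mathfrak m\mathfrak a\,T_{\mathcal R}f+\mathfrak n^2T_{\mathcal L}f .$$
It gives conclusions (a) and (b) of Theorem A below for $\mathfrak i=\mathfrak a^2$. He also proves the following.

- Let $k$ be algebraically closed or of characteristic $0$. If an ideal $\mathfrak b\subseteq\mathfrak n$ satisfies $\mathfrak b^dR^p\subseteq\mathfrak mT_{\mathcal R}f+\mathfrak nT_{\mathcal L}f$, then $f+\mathfrak b^{2d}R^p\subseteq\mathcal Af$ [K, Corollary 7.6].
- In characteristic $\ell$, the inclusion $\mathfrak m^dR^p\subseteq\mathfrak m^{j+1}T_{\mathcal R}f+\mathfrak n^{j+1}T_{\mathcal L}f$ gives $f+\mathfrak m^dR^p\subseteq\mathcal Af$, provided $2d-1-\operatorname{ord}f\le j(\ell-2)$ [K, 7.8 and 7.9].
- $\mathcal A$-finite germs are finitely determined. A converse holds when the characteristic is zero or large *in terms of $f$* [K, Corollary 7.11].

Over $\mathbb R$ and $\mathbb C$, the equivalence of finite determinacy and $\mathcal A$-finiteness is Mather's theorem [M]. Its analogues for right and contact equivalence hold in all characteristics [BGM, GP], and Svoray [Sv] recently proved the analogue for matrices. Those results concern linear actions and do not cover $\mathcal A$.

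### New results

Fix an integer $q\ge2$ with $(q-1)!\neq0$ in $k$. One can take $q=\ell$ in characteristic $\ell$, and any $q$ in characteristic $0$. Fix $\nu\ge2$ such that $f$ is linear modulo $\mathfrak m^\nu$. The choice $\nu=2$ is always possible.

**Theorem A.** *Let $\mathfrak i\subset R$ be an ideal of one of the following two kinds.*

**(I)** *$\mathfrak i=\mathfrak m^e\mathfrak a^2$, where $\mathfrak a\subseteq\mathfrak m^j$, $j\ge1$, $0\le e\le\nu+j(q-2)$, and*
$$\mathfrak iR^p\subseteq\mathfrak m\mathfrak a\,T_{\mathcal R}f+\mathfrak n^2T_{\mathcal L}f.$$

**(II)** *$\mathfrak i=\mathfrak b^{\lceil dq/(q-1)\rceil}R$, where $\mathfrak b\subseteq\mathfrak n$, $d\ge1$, and*
$$\mathfrak b^dR^p\subseteq\mathfrak mT_{\mathcal R}f+\mathfrak nT_{\mathcal L}f.$$

*Then:*

**(a)** *Over any field, $\mathcal Af\supseteq f+(\mathfrak i+\mathfrak nR)\mathfrak iR^p+\mathfrak n^2T_{\mathcal L}f$.*

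**(b)** *If $k$ is algebraically closed or of characteristic $0$, then $\mathcal Af\supseteq f+\mathfrak iR^p+\mathfrak n^2T_{\mathcal L}f$.*

Kerner's theorem is the case $e=0$ of (I), now without side conditions. Taking $\mathfrak a=\mathfrak m^j$ covers $\mathfrak i=\mathfrak m^d$ for $2j\le d\le\nu+j\ell$, which roughly doubles the previous upper limit. Case (II) lowers the exponent $2d$ to $\lceil d\ell/(\ell-1)\rceil$. In §3 we show that the bound on $e$ and the ratio $\ell/(\ell-1)$ are optimal for every prime $\ell$.

**Theorem B.** *Let $k$ be any field, and suppose one of the following holds:*

1. *$n\ge p$ and $\operatorname{char}k\ne2$;*
2. *$n<p<2n$, and $\operatorname{char}k$ is zero or exceeds $2p^3+p$;*
3. *$p\ge2n$.*

*Then $f$ is finitely determined if and only if it is $\mathcal A$-finite.*

**Theorem C.** *Let $k$ be perfect of characteristic $2$. The formal germ*
$$f(x,y,u,v)=(u,\ v,\ x^3+y^2+xy^3+ux+vy)$$
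*satisfies $f+\mathfrak m^{28}R^3\subseteq\mathcal Af$, but $T^1(f)\cong k[[u]]$. Thus Mather's theorem is false in characteristic $2$.*

Kerner also allows singular sources and local base rings; I treat only smooth sources over a field. Small characteristics remain open for $n<p<2n$.

The proof of Theorem A follows [K] in reducing to equations on the target and in using closedness of unipotent orbits (see also [BPW]). Truncated exponentials appear in [BGK, K]. The proof of Theorem B passes to nearby multigerms, as in the Mather–Gaffney criterion [W], and uses general perturbations, as in [GP, Sv]. Its main new ingredient is Proposition 6.

## 2. Proof of Theorem A

Write $R_t$ and $S_t$ for the rings of the same type with extra variables $t=(t_1,\dots,t_m)$. The ordinary implicit function theorem holds in these rings. So does Weierstrass finiteness: a finite $R$-module $P$ with $\dim_kP/\mathfrak nP<\infty$ is finite over $S$. See [K, §2.3]. Non-positive powers of an ideal mean the unit ideal.

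**Lemma 1.** *Let $A$ be $R$ or $S$, with maximal ideal $\mathfrak m_A$. Let $P$ be an $A_t$-module generated by $v_1,\dots,v_m$, and let $E\in P$ satisfy $E\equiv\sum t_iv_i$ modulo $(\mathfrak m_A+(t)^2)P$. Then $E$ vanishes at $t=b$ for some tuple $b$ with entries in $\mathfrak m_A$.*

*Proof.* Write $E=\sum E_iv_i$ with $E_i\equiv t_i$ modulo $\mathfrak m_A+(t)^2$. Solve the system $E_i=0$ by the implicit function theorem. ∎

The next lemma is a form of Tougeron's implicit function theorem.

**Lemma 2.** *Let $\mathfrak c\subseteq\mathfrak k\subseteq\mathfrak m$ and $\mathfrak j$ be ideals with $\mathfrak c\mathfrak kR^p\subseteq\mathfrak m\mathfrak cT_{\mathcal R}f+\mathfrak jR^p$. Then every $g\in f+\mathfrak c\mathfrak kR^p$ is equivalent to an element of $f+\mathfrak jR^p$.*

*Proof.* Let the fields $\xi_i$ generate $\mathfrak cR^n$. The substitution $\phi_t=x+\sum t_i\xi_i$ preserves $\mathfrak c$ and $\mathfrak k$. Hence $g\circ\phi_t-f\equiv\sum t_i\,\xi_if$ modulo $\mathfrak c\mathfrak k$. Apply Lemma 1 to the submodule of $(R_t/\mathfrak jR_t)^p$ generated by the $\xi_if$. ∎

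Put $M=\mathfrak iR^p$. An *admissible family* is a pair
$$\phi_t\in x+(t)\mathfrak m^2R[t]^n,\qquad\psi_t\in y+(t)\mathfrak n^2S[t]^p$$
such that $\mathfrak i\circ\phi_t\subseteq\mathfrak iR_t$ and $f\circ\phi_t-\psi_t\circ f\in MR_t$. Its *velocities* are the coefficients of $t_1,\dots,t_m$ in $f\circ\phi_t-\psi_t\circ f$.

Both conditions can be checked on $t$-coefficients. These coefficients tend to zero $\mathfrak m$-adically, so the conditions survive any substitution $t=b\in S^m$. The resulting maps $\phi_b,\psi_b$ are automorphisms tangent to the identity.

**Lemma 3.** *Every finite list in $M$ is the list of velocities of an admissible family. There is an $R$-submodule $M_0\subseteq M$, with $M/M_0$ finite over $S$, such that for lists in $M_0$ one can take $\psi_t=y$.*

*Proof.* Given pairs $(\xi_l,\eta_l)$ and variables $s_l$, put $\xi=\sum s_l\xi_l$, $\eta=\sum s_l\eta_l$, $h=\delta(\xi,\eta)$, and
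$$\phi_s=\sum_{r<q}\frac{\xi^rx}{r!},\qquad\psi_s=\sum_{r<q}\frac{\eta^ry}{r!},\qquad\Delta=f\circ\phi_s-\psi_s\circ f .$$
Modulo $(s)^q$, the operator $\sum_{r<q}\xi^r/r!$ is a continuous ring homomorphism, so it is substitution by $\phi_s$. The chain rule gives $\xi(P\circ f)-(\eta P)\circ f=(dP\circ f)h$. Therefore, for $1\le r<q$, the part of $\Delta$ of degree $r$ in $s$ is
$$\Delta_r=\frac{\xi^rf-(\eta^ry)\circ f}{r!}=\frac1{r!}\sum_{i=0}^{r-1}\xi^i\Big[\big(d(\eta^{r-1-i}y)\circ f\big)\,h\Big].\tag{1}$$
For $r\ge q$, only the Taylor terms $f_\alpha\cdot(\phi_s-x)^\alpha$ with $|\alpha|\ge2$ contribute to $\Delta_r$. Here $f_\alpha\in\mathfrak m^{\nu-|\alpha|}R^p$.

*Case (I).* Write the given velocities as $\delta(\xi_l,\eta_l)$ with $\xi_l\in\mathfrak m\mathfrak aR^n$ and $\eta_l\in\mathfrak n^2S^p$. Take $t=s$. Since $\phi_s\equiv x$ modulo $\mathfrak a$, it preserves $\mathfrak a$ and $\mathfrak i$.

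We have $\xi_l\mathfrak m\subseteq\mathfrak m^{j+1}$ and $\xi_l\mathfrak a\subseteq\mathfrak m^j\mathfrak a$. So $\xi_l$ preserves $\mathfrak i$, and the coefficients of (1) lie in $M$.

The same inclusions show that the coefficients of $\xi^rx$ lie in $\mathfrak m^{1+j(r-1)}\mathfrak a$. Hence a Taylor term with $|\alpha|=a\ge2$ has, in degree $r\ge q$, coefficients in
$$\mathfrak m^{\nu-a}\,\mathfrak m^{a+j(r-a)}\,\mathfrak a^a\subseteq\mathfrak m^{\nu+j(r-2)}\mathfrak a^2\subseteq\mathfrak i .$$
So the family is admissible. Take $M_0=M\cap\mathfrak m\mathfrak aT_{\mathcal R}f$. Then $M/M_0$ is a subquotient of $T_{\mathcal L}f$, and so is finite over $S$.

*Case (II).* Put $\beta=\lceil d/(q-1)\rceil$, so that $\mathfrak i=\mathfrak b^{d+\beta}R$. Write the $i$-th velocity as $\sum_lb_{il}\,\delta(\xi_l,\eta_l)$, where
$$b_{il}\in\mathfrak b^\beta,\qquad\xi_l\in\mathfrak mR^n,\qquad\eta_l\in\mathfrak nS^p,\qquad\delta(\xi_l,\eta_l)\in\mathfrak b^dR^p.$$
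First form $\phi_s$ and $\psi_s$. Only then substitute $s_l=\sum_ib_{il}t_i$, so that the $b_{il}$ are never differentiated. The resulting $\phi_t$ preserves $\mathfrak bR$.

For $r<q$, the coefficients of (1) lie in $\mathfrak b^{d-r+1}R^p$. After the substitution they lie in $\mathfrak b^{r\beta+d-r+1}R^p\subseteq M$. For $r\ge q$ they lie in $\mathfrak b^{q\beta}R^p\subseteq M$. So the family is admissible.

Take $M_0=\mathfrak b^\beta M'$, where $M'=\mathfrak b^dR^p\cap\mathfrak mT_{\mathcal R}f$. Then $M/M_0$ is a quotient of a finite sum of copies of $\mathfrak b^dR^p/M'$, which is a subquotient of $T_{\mathcal L}f$. ∎

**Lemma 4.** *There is an $N$ with $f+\mathfrak m^NM\subseteq\mathcal Af$.*

*Proof.* Let $\mathfrak r=\mathfrak m\cap\operatorname{Ann}_R(M/M_0)$. The module $R/\mathfrak r$ embeds in the sum of $k$ and finitely many copies of $M/M_0$, so it is finite over $S$. Hence $M/\mathfrak r^3M$ is finite over $S$, and $\mathfrak m^N\subseteq\mathfrak nR+\mathfrak r^3$ for some $N$.

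First let $h\in\mathfrak r^3M$. Take an admissible family with $\psi_t=y$ whose velocities $h_i$ generate $\mathfrak rM\subseteq M_0$ over $R$. Substitute $t_i=\sum_lr_ls_{il}$, where the $r_l$ generate $\mathfrak r$. Then
$$f\circ\phi-f-h\equiv\sum s_{il}\,r_lh_i\pmod{(\mathfrak m+(s)^2)\,\mathfrak r^2MR_s}.$$
Lemma 1 shows that $f+\mathfrak r^3M\subseteq\mathcal Af$.

Now let $h\in\mathfrak m^NM$. Take an admissible family whose velocities $h_i$ generate $M/\mathfrak r^3M$ over $S$. By Weierstrass finiteness and Nakayama's lemma, they generate $P=MR_t/\mathfrak r^3MR_t$ over $S_t$. Since $h\circ\phi_t\in\mathfrak m^NMR_t$, we have
$$(f+h)\circ\phi_t-\psi_t\circ f\equiv\sum t_ih_i\pmod{(\mathfrak n+(t)^2)P}.$$
Lemma 1 gives a tuple $b$ with $(f+h)\circ\phi_b\in\psi_b\circ f+\mathfrak r^3M$. Thus $\psi_b^{-1}\circ(f+h)\circ\phi_b\in f+\mathfrak r^3M\subseteq\mathcal Af$. ∎

We now prove the theorem. The summand $\mathfrak n^2T_{\mathcal L}f$ may be omitted. Indeed, for $\eta\in\mathfrak n^2S^p$ and any ideal $\mathfrak j\subseteq\mathfrak m$, the map $(y+\eta)^{-1}$ sends $f+\eta\circ f+\mathfrak jR^p$ into $f+\mathfrak jR^p$.

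*Proof of (a).* Apply Lemma 2 with $\mathfrak c=\mathfrak i$, $\mathfrak k=\mathfrak i+\mathfrak nR$ and $\mathfrak j=\mathfrak n\mathfrak i$. It remains to treat $f+h$ with $h\in\mathfrak n^sM$, $s\ge1$.

Write $h=\sum b_ih_i$ with $b_i\in\mathfrak n^s$ and $h_i\in M$. For an admissible family with velocities $h_i$,
$$f\circ\phi_b\equiv\psi_b\circ f+h\equiv\psi_b\circ(f+h)\pmod{\mathfrak n^{s+1}M}.$$
The automorphism $\phi_b$ preserves $\mathfrak i$ and $\mathfrak nR$. So $f+h$ is equivalent to an element of $f+\mathfrak n^{s+1}M$. After finitely many steps Lemma 4 applies. ∎

*Proof of (b).* By Artin–Rees, $M\cap\mathfrak m^{L+1}R^p\subseteq\mathfrak m^NM$ for some $L$. Let $\mathbb A$ be the affine space of $L$-jets of elements of $f+M$. Take an admissible family whose velocities span $M$ over $k$ modulo $\mathfrak m^{L+1}$.

The pairs $\sigma_c=(\phi_c,\psi_c)$, $c\in k^m$, and their inverses preserve $f+M$. By Lemma 4 it suffices to show that the group they generate is transitive on $\mathbb A(k)$.

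Over $\bar k$, the jets of the $\sigma_c$ generate a closed connected unipotent group $H$, defined over $k$ [Bo, 2.2]. The $H$-orbit of $f$ is dense in $\mathbb A$, because $c\mapsto f\cdot\sigma_c$ has surjective differential at $0$. It is closed by the Kostant–Rosenlicht theorem [Bo, 4.10]. This settles the case $k=\bar k$.

In characteristic $0$, the stabilizer is unipotent and so has trivial Galois $H^1$. Hence $H(k)$ is transitive on $\mathbb A(k)$; this is Borovoi's argument in [K, Lemma 7.1].

It remains to see that the $\sigma_c$ with $c\in k^m$ generate $H(k)$. By nilpotence this can be checked in the abelianization. That is a vector space, spanned by the image of a polynomial map vanishing at $0$. By polarization and induction on the degree, the additive group generated by such an image is a $k$-subspace. ∎

## 3. Sharpness

Let $k$ be any field of characteristic $\ell>0$. For right equivalence in one variable, compare [N].

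**Proposition 5.** *Let $a\ge2$ and $\mu>\ell$ be prime to $\ell$, and let $f=x^{a\ell}+x^{a\mu}$. Suppose that $a\ell<D<a\ell(\mu-1)/(\ell-1)$ and that neither $a$ nor $\ell$ divides $D$. Then $f+x^D\notin\mathcal Af$.*

*Proof.* Let $\omega(P)$ be the least exponent occurring in a series $P$ that is not divisible by $a$. Suppose $f\circ\phi=\psi\circ(f+x^D)$. The right side has $\omega=D$.

Put $X=\phi^a$ and $\omega(X)=a+i$. Then $\omega(X^\ell)=\ell(a+i)$ and $\omega(X^\mu)=a\mu+i$. If the first number is smaller, then $\ell\mid D$. Otherwise $i\ge a(\mu-\ell)/(\ell-1)$, and $D\ge a\mu+i\ge a\ell(\mu-1)/(\ell-1)$. Both cases are excluded. ∎

For (I), take $j\not\equiv1\pmod\ell$ and
$$a=j(\ell-1)+1,\qquad\mu=\ell+1,\qquad\nu=a\ell,\qquad\mathfrak a=\mathfrak m^j.$$
Then $\mathfrak m\mathfrak aT_{\mathcal R}f=\mathfrak m^D$ with $D=a\mu+j=\nu+j\ell+1$, and Proposition 5 applies. So (b) fails for $e=\nu+j(\ell-2)+1$.

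For (II), take $d\ge2$, $\mu=d\ell-1$ and $\mathfrak b=\mathfrak n$. Then $\mathfrak b^dR\subseteq\mathfrak mT_{\mathcal R}f$. Taking $D=a\ell E+1$ shows that $f+\mathfrak b^ER\not\subseteq\mathcal Af$ for every positive integer $E<(d\ell-2)/(\ell-1)$. So the ratio $\ell/(\ell-1)$ cannot be lowered.

## 4. Orbits of multigerms with non-isolated instability

In this section $K$ is algebraically closed, $S=K[[y]]$, and $R$ is a product of $r$ copies of $K[[x]]$, with radical $\mathfrak m$. A *multigerm* is an element $g\in\mathfrak mR^p$. We define $\delta$, $T^1=T^1(g)$ and $\mathcal K$-finiteness as before. Put $I=\mathfrak nR$. Let $J$ be the ideal of $p\times p$ minors of $dg$, so $J=0$ if $n<p$.

The algebraic group $G$ of $L$-jets of coordinate changes (one on each branch and one on the target) acts on $V=\mathfrak mR^p/\mathfrak m^{L+1}R^p$. Let $z$ be the jet of $g$. Put
$$\operatorname{cod}_L(g)=\dim V-\dim zG,\qquad\kappa=p+r(n-p).$$
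The orbit map may be inseparable, so $\operatorname{cod}_L(g)$ can be smaller than the codimension of the tangent image.

**Proposition 6.** *Let $g$ be $\mathcal K$-finite, with $J\subseteq\mathfrak m$ and $\dim_KT^1=\infty$. Suppose that either*

1. *$n\ge p$, $\operatorname{char}K\ne2$, and $R/J$ has Krull dimension at most $p-1$; or*
2. *$n<p$, and $\operatorname{char}K$ is zero or exceeds $2p^3+p$.*

*Then $\operatorname{cod}_L(g)>\kappa$ for some $L$.*

In both cases $T^1$ is finite over $S$. By Nakayama's lemma, $\mathfrak n^sT^1\ne\mathfrak n^{s+1}T^1$ for all $s$.

### Proof in case 1

**Step 1: a linear estimate.** Put
$$\bar T=T^1/\mathfrak nT^1,\qquad\rho=\dim\bar T\ge1,\qquad\tau=\dim T^1/\mathfrak n^2T^1.$$
Let $\lambda:R^p\to\bar T$ be the projection. By $\mathcal K$-finiteness, the components $g_1,\dots,g_p$ form a regular sequence. So $R$ is flat over $S$, and $I^s/I^{s+1}$ is free over $R/I$ on the monomials in the $g_j$. We obtain surjections
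$$\lambda_s:I^sR^p\to(\mathfrak n^s/\mathfrak n^{s+1})\otimes\bar T,\qquad\sum_{|\gamma|=s}g^\gamma b_\gamma\mapsto\sum y^\gamma\otimes\lambda(b_\gamma).$$

Let $Z$ and $C$ be the kernel and cokernel of $dg:R^n\to R^p$. Since $J$ has grade $n-p+1$, the Buchsbaum–Rim complex is a free resolution of $C$ [E, Theorem A2.10]. Hence $Z\subseteq JR^n$, and $C$ is Cohen–Macaulay of dimension $p-1$. As in [Lo, Chapter 6], $C$ is therefore a finite torsion $S$-module of projective dimension one. Thus
$$\dim\operatorname{Tor}_1^S(C,K)=\dim C/\mathfrak nC .$$
These two spaces are the kernel and cokernel of $dg:R^n/(IR^n+Z)\to R^p/IR^p$, so this map has index zero. Put
$$W=\{(\xi,c)\in R^n\oplus K^p:\ \xi g-c\in IR^p\},\qquad\bar W=W/((IR^n+Z)\oplus0).$$
Adding the summand $K^p$ gives a map of index $p$ with kernel $\bar W$ and cokernel $\bar T$. So $\dim\bar W=p+\rho$.

Define $\alpha:\bar W\to(\mathfrak n/\mathfrak n^2)\otimes\bar T$ by $\alpha(\xi,c)=\lambda_1(\xi g-c)$. We have
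$$\ker\lambda_1=I^2R^p+\delta(IR^n\oplus\mathfrak nS^p),\qquad IR^p\cap\operatorname{im}\delta=\delta(W)+\delta(0\oplus\mathfrak nS^p).$$
Hence $\operatorname{coker}\alpha=\mathfrak nT^1/\mathfrak n^2T^1$, which has dimension $\tau-\rho$. It follows that $\dim\ker\alpha=\tau-p(\rho-1)$.

Now put
$$\mathcal E=\delta^{-1}(I^2R^p),\qquad\mathcal E_0=\mathcal E\cap(\mathfrak mR^n\oplus\mathfrak nS^p),\qquad\mathcal E_1=\mathcal E\cap\big((IR^n+Z)\oplus\mathfrak nS^p\big).$$
Then $\mathcal E_1\subseteq\mathcal E_0$. The map $(\xi,\eta)\mapsto(\xi,\eta(0))$ embeds $\mathcal E/\mathcal E_1$ in $\ker\alpha$. Therefore
$$\dim\mathcal E/\mathcal E_1\le\tau-p(\rho-1).\tag{2}$$

**Step 2: from tangent vectors to the orbit.** Choose $m\ge1$ with $\mathfrak m^mR^p\subseteq dg(R^n)+I^3R^p$, and let $L\ge2m$. Let $Y\subseteq V$ be the image of $g+I^2R^p$.

The map $\delta$ induces a linear map $\operatorname{Lie}G\to V/(Y-z)$. Call its kernel $\mathfrak h$. By the choice of $L$, its cokernel is that of $\mathfrak mR^n\oplus\mathfrak nS^p\to\mathfrak mR^p/I^2R^p$. Compare this last map with $R^n\oplus S^p\to R^p/I^2R^p$. The source grows by $rn+p$ dimensions and the target by $rp$. The snake lemma shows that the cokernel has dimension $\tau+\kappa-\dim\mathcal E/\mathcal E_0$. Thus
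$$\dim V-\dim G+\dim\mathfrak h=\dim Y+\tau+\kappa-\dim\mathcal E/\mathcal E_0.\tag{3}$$

Consider three smooth subvarieties of $G$ through the identity:

- $X_1$ is the reduced stabilizer of $z$.
- $X_2$ consists of the jets $(x+\xi,y)$ with $\xi\in\mathfrak m^{L+1-m}R^n$ and $\xi g\in(I^3+\mathfrak m^{L+1})R^p$.
- $X_3$ consists of the jets of invertible pairs $(x+\xi,y+\eta)$ with $(\xi,\eta)\in\mathcal E\cap(IR^n\oplus\mathfrak nS^p)$.

Let $\mathfrak t$ be the sum of their tangent spaces at the identity.

The tangent space of $X_1$ contains the image of $Z\oplus0$. To see this, let $\xi\in Z\subseteq JR^n$. Cramer's rule gives $J^2R^p\subseteq dg(JR^n)$. So we can solve
$$g(x+\epsilon\xi+\epsilon^2\xi_2+\cdots)=g$$
recursively, with all $\xi_i\in JR^n$. This is a $K[[\epsilon]]$-point of the stabilizer, and it factors through $X_1$ because $K[[\epsilon]]$ is reduced. Using $X_3$ as well, we see that $\mathfrak t$ contains the image of $\mathcal E_1$.

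By the choice of $m$, each element of $\mathfrak h$ is the sum of a tangent vector to $X_2$ and the jet of an element of $\mathcal E_0$. The differential of the multiplication map onto $X=X_1X_2X_3$ has image $\mathfrak t$ at the identity. Hence
$$\dim X\ge\dim\mathfrak t\ge\dim\mathfrak h-\dim\mathcal E_0/\mathcal E_1 .$$

Points of $zX_2$ are congruent to $z$ modulo $I^3$, and $X_3$ preserves $I$. So every point of $zX$ is congruent modulo $I^3$ to a point of $zX_3$, and $zX\subseteq Y$. The fibres of the orbit map are cosets of $X_1$, so $\dim X_1\ge\dim X-\dim zX$. Combining this with (2) and (3) gives
$$\operatorname{cod}_L(g)=\dim V-\dim G+\dim X_1\ \ge\ \kappa+p(\rho-1)+(\dim Y-\dim zX).\tag{4}$$
If $\rho\ge2$, we are done.

**Step 3: if $\rho=1$, then $zX$ is not dense in $Y$.** Identify $\bar T$ with $K$. The values of $\alpha$ are now linear forms on $K^p$, and those of $\lambda_2$ are quadratic forms.

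Let $w=(\xi,c)$ and $w'=(\xi',c')$ belong to $W$. Write $\xi g=c+\sum g_jb_j$, and apply first $\xi'$ and then $\lambda$. This gives $\lambda(d^2g(\xi,\xi'))=\sum c_j'\lambda(b_j)$. By the symmetry of $d^2g$,
$$\lambda\big(d^2g(\xi,\xi')\big)=\alpha(w)(c')=\alpha(w')(c).\tag{5}$$
Since $\operatorname{coker}\alpha\ne0$, some nonzero $v\in K^p$ is killed by every $\alpha(w)$. By (5), the subspace
$$\Lambda=K\cdot(v,0)+\{(-c,\alpha(w)):\ w=(\xi,c)\in W\}$$
is isotropic in the standard symplectic space $K^p\oplus(K^p)^*$.

Take a pair $(\phi,\psi)=(x+\xi,y+\eta)$ as in the definition of $X_3$. Write $\psi^{-1}\circ g\circ\phi=g+h$ with $h\in I^2R^p$. We compute the quadratic form $Q=\lambda_2(h)$.

Write $\xi=\sum g_j\xi_j$ and $\eta\equiv\sum y_jc_j$ modulo $\mathfrak n^2$. Since $I/I^2$ is free, each $w_j=(\xi_j,c_j)$ lies in $W$. For $y\in K^p$ put $w_y=\sum y_jw_j$ and $c_y=\sum y_jc_j$. The linear part of $\psi$ is $\Psi(y)=y+c_y$. As $c_j\equiv\xi_jg$ modulo $I$, we have $\lambda\circ\Psi=\lambda$ on $R^p$. Modulo $I^3R^p+\delta(0\oplus\mathfrak n^2S^p)$,
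$$\Psi h\equiv g\circ\phi-\psi\circ g\equiv\sum_jg_j(\xi_jg-c_j)+\tfrac12\sum_{i,j}g_ig_j\,d^2g(\xi_i,\xi_j).$$
Applying $\lambda_2$ and (5), we get
$$Q(y)=\alpha(w_y)(y)+\tfrac12\alpha(w_y)(c_y),\qquad dQ_y(y')=\alpha(w_y)(y')+\alpha(w_{y'})(\Psi y).$$
At $y=\Psi^{-1}v\neq0$ the last term vanishes. So $(y,dQ_y)=(v-c_y,\alpha(w_y))$ lies in $\Lambda$. Thus the graph of $dQ$ meets $\Lambda$ nontrivially.

This is a proper closed condition on $Q$. Indeed, since $\operatorname{char}K\ne2$, the differentials $dQ$ run through all symmetric matrices. Their graphs form a dense open subset of the Lagrangian Grassmannian. The Lagrangians meeting the isotropic space $\Lambda$ only in $0$ form a nonempty open subset.

Finally, $\lambda_2$ kills $I^3R^p$ and $\mathfrak m^mI^2R^p$. By Artin–Rees it kills $I^2R^p\cap\mathfrak m^{L+1}R^p$ for large $L$. It then induces an affine surjection from $Y$ onto the space of quadratic forms, and this maps $zX$ into a proper closed subset. So $\dim zX<\dim Y$, and (4) finishes the proof. ∎

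### Proof in case 2

Suppose $\operatorname{cod}_L(g)\le\kappa$ for all $L$. Since $n<p$, $\mathcal K$-finiteness says that $\mu=\dim_KR/I$ is finite.

For large $L$, the subgroup of $G$ defined by $\phi\equiv x$ modulo $I$ has codimension $n(\mu-r)$. It moves $z$ inside the image of $IR^p$, which has codimension $p(\mu-r)$ in $V$. So $(p-n)(\mu-r)\le\kappa$, and therefore $\mu\le p$. Hence $\mathfrak m^p\subseteq I$, and the kernels of $dg(0)$ on the branches have total dimension at most $p-r$.

Now take $L=p(2p^2+1)$, so that $\mathfrak m^{L+1}\subseteq I^{2p^2+1}$. The cokernel of $\delta:\operatorname{Lie}G\to V$ has dimension at least
$$\dim T^1/\mathfrak n^{2p^2+1}T^1-rp\ \ge\ 2p^2+1-rp .$$
Let $\mathfrak s$ be its kernel. The linear parts $(\xi_1,\eta_1)$ of elements of $\mathfrak s$ satisfy $dg(0)\xi_1=\eta_1dg(0)$ on each branch. So they fill a space of dimension at most $p^2+n(p-r)$.

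An element $(\xi,\eta)\in\mathfrak s$ with zero linear part is a pair of derivations of the jet rings that raise the order and satisfy $\xi g^*=g^*\eta$. The characteristic is zero or exceeds $L$, so $(\exp\epsilon\xi,\exp\epsilon\eta)$ is a well-defined curve in the stabilizer. The stabilizer therefore has dimension at least $\dim\mathfrak s-p^2-n(p-r)$. Hence
$$\operatorname{cod}_L(g)\ge2p^2+1-rp-p^2-n(p-r)=p(p-n)+1+r(n-p)>\kappa,$$
a contradiction. ∎

## 5. Proof of Theorem B

We return to the notation of §1. That $\mathcal A$-finite germs are finitely determined is [K, Corollary 7.11]. It also follows from Theorem A(II)(a) with $\mathfrak b=\mathfrak n$, together with Lemma 2. For the converse, suppose $f+\mathfrak m^NR^p\subseteq\mathcal Af$.

**Step 1: reduction to $R=\bar k[[x]]$.** Consider $G$ and $V$ over $k$, with $r=1$. Let $U\subset G$ be the unipotent subgroup of jets tangent to the identity. Let $u_L$ be the codimension of the geometric $U$-orbit of $f$ in $V$. Then
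$$u_L\le u:=\dim_k(\mathfrak mR^p/\mathfrak m^NR^p)+n^2+p^2 .$$
For infinite $k$ this follows from the Zariski density of $k$-points in affine space. For finite $k$, the $U(k)$-orbit has at least $|k|^{\dim V-u}$ points. It has at most $|k|^{\dim V-u_L}$ points, because a smooth connected unipotent group of dimension $d$ has $|k|^d$ points.

The sequence $u_L$ is non-decreasing, so it is constant for $L\ge L_0$. The $U$-orbit at level $L$ is closed and has the same dimension as the irreducible preimage of the orbit at level $L_0$. So the two coincide.

Thus every formal germ over $\bar k$ with the same $L_0$-jet as $f$ is equivalent to $f$ at each level $L$. The sets of equivalences form an inverse system of nonempty cosets of algebraic groups. Their images at a given level are closed and so stabilize. Hence the inverse limit is nonempty, and $f$ is finitely determined in $\bar k[[x]]$.

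Next, $\mathcal A$-finiteness descends from $\bar k[[x]]$ to $R$. It implies $\mathcal K$-finiteness. Then $T^1(f)$ is finite over $S$, and each number $\dim T^1(f)/\mathfrak n^sT^1(f)$ is computed by linear algebra on a finite jet of $f$.

So assume $k=\bar k$ and $R=k[[x]]$, and enlarge $N$ accordingly. Suppose for a contradiction that $\dim_kT^1(f)=\infty$.

**Step 2: a general representative.** Let $P_D$ be the affine space of polynomial maps of degree at most $D$ that are congruent to $f$ modulo $\mathfrak m^N$. All its members are equivalent to $f$. Interpolation gives:

$(*)$ *For $D\ge D(r,L)$, the members of $P_D$ take arbitrary $L$-jets, values included, at any $r$ distinct nonzero points.*

Call a point *critical* if the differential there is not surjective. For $n\ge p$ this is a condition of codimension $n-p+1$ on jets. By $(*)$ and a dimension count, a general member of $P_D$ has these properties:

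- its zero fibre contains no nonzero critical point, so it is $\mathcal K$-finite;
- if $n\ge p$, its critical locus has dimension at most $p-1$;
- if $p\ge2n$, then off the origin it is an immersion with finitely many double points.

Replace $f$ by such a member.

**Step 3: a nearby multigerm.** The finite $S$-module $T^1(f)$ has positive-dimensional support. So there is a nonzero arc $\gamma\in tk[[t]]^p$ such that the prime $\mathfrak p=\ker(\gamma^*:S\to k[[t]])$ lies in the support. Put $K=\overline{k((t))}$ and $S'=K[[y']]$. Map $S$ to $S'$ by the Taylor expansion $y\mapsto\gamma+y'$.

Let $J$ be the ideal of $p\times p$ minors of $df$. The origin is an isolated point of the closed fibre of the finite-type $S$-algebra $B'=S[x]/(y-f(x),J)$. Since $S$ is complete, the local ring $B$ of $B'$ at the origin is finite over $S$ and is a direct factor of $B'$ [EGA, 18.5.11]. Being complete, $B$ equals $R/J$.

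Let $a_1,\dots,a_r\in K^n$ be the points of $B\otimes_SK$. They are defined over a finite extension $k((t'))$ of $k((t))$. Since $B$ is local and finite over $S$, they are arcs in $t'k[[t']]^n$. They are distinct, nonzero and critical, and $f(a_i)=\gamma$. Let $g$ be the multigerm over $K$ with branches $f(a_i+x')-\gamma$.

The algebra $B\otimes_SS'$ is a finite direct factor of $B'\otimes_SS'$. So it is the product of the completed local rings of $B'\otimes_SS'$ at the $a_i$. This product is the critical algebra of $g$, that is, the quotient by its ideal of minors. Since $J$ kills $\operatorname{coker}df$, we obtain
$$\operatorname{coker}dg=(\operatorname{coker}df)\otimes_SS',\qquad T^1(g)=T^1(f)\otimes_SS'.$$
In particular $g$ is $\mathcal K$-finite.

The kernel of the map $S'\to K[[\epsilon]]$ given by $y'\mapsto\gamma(t+\epsilon)-\gamma(t)$ is a non-maximal prime lying over $\mathfrak p$. Hence $\dim_KT^1(g)=\infty$.

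If $p\ge2n$, Step 2 forces $g$ to be a single immersion, so $T^1(g)=0$, a contradiction. In the other two cases, Proposition 6 gives an $L$ with $\operatorname{cod}_L(g)>\kappa$.

**Step 4: the opposite inequality.** Take $D\ge D(r,L)$. A formal equivalence can be evaluated on the arcs $a_i$ and Taylor-expanded there. So each $F\in P_D(k)$ has an $r$-tuple $\mathbf a$ of distinct nonzero points of $K^n$, with a common image, at which its multigerm is equivalent to $g$.

Among all such pairs $(F,\mathbf a)$, choose one, $(F_0,\mathbf a_0)$, for which $s=\operatorname{trdeg}_kk(\mathbf a_0)$ is minimal. Let $\Gamma\subseteq\mathbb A_k^{rn}$ be the Zariski closure of $\mathbf a_0$, so $\dim\Gamma=s$.

Take $G$ and $V$ for $r$ branches, over $k$. The multijets of $F_0$ without constant terms define a map $\Gamma\to V$. Let $\Sigma$ be the closure of the image of the induced map $\Gamma\times G\to V$. Its generic fibre has dimension at least that of the stabilizer of the jet of $g$. So
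$$\operatorname{cod}_L(g)\le\operatorname{codim}\Sigma+s .$$

Let $\mathcal I$ be the variety of pairs $(F,\mathbf a)$, where $F\in P_D$ and $\mathbf a$ is a tuple of distinct nonzero points with a common image and with multijet in $\Sigma$. By $(*)$,
$$\dim\mathcal I\le\dim P_D+rn-(r-1)p-\operatorname{codim}\Sigma=\dim P_D+\kappa-\operatorname{codim}\Sigma .$$
By the minimality of $s$, the fibre of $\mathcal I$ over every $F\in P_D(k)$ has dimension at least $s$. Hence $\dim\mathcal I\ge\dim P_D+s$, and $\operatorname{codim}\Sigma+s\le\kappa$. So $\operatorname{cod}_L(g)\le\kappa$, contradicting Step 3. ∎

## 6. Proof of Theorem C

Here $R=k[[x,y,u,v]]$ and $S=k[[u,v,z]]$, where $z$ acts on $R$ as $F=x^3+y^2+xy^3+ux+vy$. Put $T=\operatorname{im}\delta$ and $\mathfrak p=(v,z)\subset S$.

**The tangent image.** We have $F_x=x^2+y^3+u$ and $F_y=xy^2+v$. The map $(h_1,h_2,h_3)\mapsto xh_1+yh_2+h_3$ identifies $C=R^3/T_{\mathcal R}f$ with $R/(F_x,F_y)=k[[x,y]]$. On $C$, the ring $S$ acts through
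$$u=x^2+y^3,\qquad v=xy^2,\qquad z=y^2+xy^3,$$
and $T^1(f)=C/(S+Sx+Sy)$.

Since $\mathfrak nC=(x^2,y^2)$, the module $T^1(f)$ is generated by $xy$. The identities
$$v\cdot xy=v+zx,\qquad z\cdot xy=v^2+vy$$
hold in $C$, so $\mathfrak pT^1(f)=0$. Also $\mathfrak pC=(y^2)$, and $C/(y^2)$ is free over $k[[u]]=k[[x^2]]$ with basis $1,x,y,xy$.

Taking the coefficient of $xy$ therefore gives an $S$-linear surjection $\lambda:R^3\to S/\mathfrak p=k[[u]]$ with kernel $T$. Thus $T^1(f)\cong k[[u]]$.

Moreover, $\mathfrak n^mR^3\subseteq\mathfrak n^{m-1}T+u^mk[[u]]\cdot(0,0,xy)$, and $\lambda$ is injective on the last summand. So
$$T\cap\mathfrak n^mR^3\subseteq\mathfrak n^{m-1}T.\tag{6}$$

**Quadratic terms supply the missing directions.** Let $Q(\xi)$ be the coefficient of $\epsilon^2$ in $f\circ(\mathrm{id}+\epsilon\xi)$. For $\zeta=x^2\partial_x+\partial_y$, direct calculation in $R$ gives
$$\zeta f=\big(0,\ 0,\ v(1+xy)+zx\big),\qquad Q(\zeta)=\big(0,\ 0,\ 1+xy+x^5+x^2y^2\big).$$
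Let $c$ be $1+xy$ or $x$. In both cases $\lambda$ kills $(0,0,c(1+xy))$ and $(0,0,cx)$. Hence $c\,\zeta f\in\mathfrak pT$. So there are pairs $(\xi_1,\eta_1),(\xi_2,\eta_2)\in\ker\delta$ with
$$\xi_1\equiv(1+xy)\zeta,\qquad\xi_2\equiv x\zeta\pmod{\mathfrak pR^4}.$$
In $C/(y^2)$ we have $(1+xy)^2=1$ and $x^2=u$. Therefore, for $a,b\in k[[u]]$,
$$\lambda\big(Q(a\xi_1+b\xi_2)\big)=a^2+ub^2.\tag{7}$$
Since $k$ is perfect, every element of $u^{2s}k[[u]]$ has this form with $a,b\in u^sk[[u]]$.

**Iteration.** Let $h\in\mathfrak n^{2s}R^3$ with $s\ge3$. By (7), there is $(\xi,\eta)\in\mathfrak n^s\ker\delta$ with $h-Q(\xi)\in T$. By (6), $h-Q(\xi)=\delta(\xi',\eta')$ for some $(\xi',\eta')\in\mathfrak n^{2s-1}(R^4\oplus S^3)$.

Put $\phi=\mathrm{id}+\xi+\xi'$ and $\psi=\mathrm{id}+\eta+\eta'$. Modulo $\mathfrak n^{3s-1}R^3$,
$$f\circ\phi\equiv f+(\xi+\xi')f+Q(\xi)=\psi\circ f+h\equiv\psi\circ(f+h).$$
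The automorphism $\phi$ preserves $\mathfrak nR$, and $3s-1\ge2s+2$. So
$$\psi\circ(f+h)\circ\phi^{-1}\in f+\mathfrak n^{2s+2}R^3.$$
The coordinate changes at stage $s$ are the identity modulo terms of order $s$, so their infinite composition converges. This proves $f+\mathfrak n^6R^3\subseteq\mathcal Af$.

Finally, $(x,y)^{13}\subseteq(x^2,y^2)^6$ gives $\mathfrak m^{13}R^3\subseteq T_{\mathcal R}f+\mathfrak n^6R^3$. Lemma 2 with $\mathfrak c=\mathfrak k=\mathfrak m^{14}$ and $\mathfrak j=\mathfrak n^6R$ now yields $f+\mathfrak m^{28}R^3\subseteq\mathcal Af$. ∎
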